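# Layered Histories, Crowd Bursts, and the Variance of the Minority Game at Large Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the efficient phase of the Minority Game (MG), the size of the crowd is set by the number $\kappa$ of histories that have occurred an odd number of times. The strategy ranking theory takes $\kappa$ to be binomial, which is correct for randomly drawn histories. We treat the real history at large memory $m$, in the limit of many agents among whom the strategies are evenly distributed. For two strategies per agent we prove that
$$\frac{\sigma^2}{N^2}=\frac{(m+1)\ln 2+\gamma+o(1)}{16\pi\,2^m},$$
where $\gamma$ is Euler's constant. We obtain the corresponding result for any number of strategies. We also find the limiting distribution of the attendance, in which the sharp side peaks of the ranking theory are replaced by an explicit density with an inverse-cubic tail. The proof decomposes the history into overlapping sweeps of the de Bruijn graph, each governed by the cycles of a random shift register.

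## I. Introduction

The Minority Game [1] is a binary version of Arthur's bar problem [2], in which $N$ agents repeatedly try to join the smaller of two groups. Its basic observables are the distribution $P(A)$ of the fraction $A$ of agents making a given choice, and the variance $\sigma^2$ of their number. When $N$ is large compared with the number $2^m$ of histories, the agents form crowds and $\sigma^2$ is of order $N^2$. The crowd-anticrowd theory [3] estimates $\sigma^2/N^2$ by a constant times $2^{-m}$.

Chan, Hui and Johnson [4] refined this estimate by tracking the ranking pattern of the strategies, ties included. Their work builds on the period-two dynamics of Ref. [5] and on Ref. [6]. They expressed the crowd size through the number $\kappa$ of histories seen an odd number of times, and averaged over a binomial law for $\kappa$. Acosta et al. [7] derived the same crowd size in a game containing every possible agent. They obtained closed forms for random and for periodic histories, while for the real history they simulated a walk on the de Bruijn graph.

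The role of the real history has long been debated [8–10]. Its tendency to follow Eulerian circuits of period $2^{m+1}$ is well known [7,11,12]. Simulations by Ho et al. [13] showed that it raises the variance deep in the efficient phase and spoils the usual scaling with $\alpha=2^m/N$. Those authors posed the analytic treatment of this regime as an open problem.

Here we determine the first two terms of the variance at large $m$, and the limiting form of $P(A)$. We use the real history, under the assumption of evenly distributed strategies made in Ref. [4]. The proof requires estimates on random feedback shift registers. Their longest cycles were analysed by Arratia, Canfield and Hales [14], whose method of exposing one letter at a time we borrow, and their shortest cycles by Stark [15]. The cycles that matter here have intermediate length, and we prove the estimates needed for them.

## II. Model: The Minority Game with a Balanced Population

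The number $N$ of agents is odd. A history is the list of the last $m$ winning actions, and a strategy assigns an action to each history. Every agent holds $s\ge2$ strategies. A strategy gains one virtual point when it predicts the winning action and loses one otherwise, starting from zero. Each agent plays her highest-scoring strategy, with ties broken uniformly and independently. The minority action wins and is appended to the history. The initial history is uniformly random.

Writing the actions as $\pm1$, the score of a strategy $\beta$ is $\sum_\mu\beta_\mu v_\mu$. Here $v_\mu$ is the sum of the winning actions that have followed history $\mu$.

We take the population to be *balanced*: each of the $2^{s2^m}$ ordered $s$-tuples of strategies is held by $2^{-s2^m}N+o(\sqrt N)$ agents. The distribution $P(A)$ is the long-time average of the law of $A(t)$, and $\sigma^2/N^2$ is the mean of $(A-\frac12)^2$ under it. We let $N\to\infty$ at fixed $m$, and then let $m\to\infty$.

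Throughout, $n=2^{m+1}$. The histories are the vertices of the de Bruijn graph. Its $n$ edges are the words of $m+1$ letters, each leading from its first $m$ letters (the tail) to its last $m$ letters (the head). As in Ref. [4], a time step is *even* or *odd* according to the number of earlier occurrences of the current history.

## III. Analytical Results: Real Histories

Let $U_1,\dots,U_s$ be independent sums of $\kappa$ fair signs, and let $g_s$ be the expected maximum of $s$ independent standard Gaussians. Define
$$c_\kappa=\frac{\mathbb E\max_iU_i}{2\kappa},\qquad\text{so that}\qquad c_\kappa^2=\frac{g_s^2}{4\kappa}\left[1+O(\kappa^{-1/2})\right].\tag{1}$$
The estimate holds because $U_i/\sqrt\kappa$ can be coupled to a Gaussian with mean absolute error $O(\kappa^{-1/2})$ [16]. For $s=2$ we have $g_2^2=1/\pi$ and $c_\kappa=\binom{2\kappa}{\kappa}2^{-2\kappa-1}$, which is the crowd size of Refs. [4,7].

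**Proposition 1.** *Fix $m$ and $s$. As $N\to\infty$, $P(A)$ converges to the long-time distribution of the following process. At an even step, the winning action is a fair coin and $A=\frac12$. At an odd step, the winning action is opposite to the one at the previous occurrence of the history, and $|A-\frac12|=c_\kappa$, with $\kappa$ counted before the step.*

We call the resulting motion of the history *the walk*, and write $V_s(m)=\lim_{N\to\infty}\sigma^2/N^2$. Our two main results are the following.

**Theorem 1.** *For every fixed $s\ge2$, as $m\to\infty$,*
$$V_s(m)=\frac{g_s^2}{8n}\left[\ln n+\gamma+o(1)\right].\tag{2}$$

**Theorem 2.** *As $m\to\infty$, the law of $Z=\sqrt n\,(A-\frac12)/g_s$ in the large-population limit converges weakly to*
$$\frac12\,\delta_0+\frac{\mathbf 1\{|z|>1\}}{4z^2\sqrt{z^2-1}}\,dz.\tag{3}$$

For comparison, Eq. (9) of Ref. [4] reads
$$\frac{\sigma^2}{N^2}=\sum_{\kappa=1}^{2^m}\binom{2^m}{\kappa}2^{-2^m}\frac{\kappa}{2^m}\,c_\kappa^2\sim\frac{g_s^2}{2n}.\tag{4}$$
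This is the correct expression for random histories, since the parities then perform a simple random walk on a hypercube. It places the side peaks of $P(A)$ at $Z=\pm1$. For the real history, Eq. (3) spreads these peaks into a power law, and Eq. (2) exceeds Eq. (4) by the factor $[\ln n+\gamma+o(1)]/4$.

The mechanism is as follows. The walk sweeps through all $n$ edges in layers. When a fraction $u$ of a layer is complete, $\kappa\approx nu(1-u)$, so large crowds form near the end of each layer. A logarithm arises in this way for periodic histories as well [7], where $\kappa$ falls all the way to zero. With the real history, the next layer begins before the current one ends, and $\kappa$ falls only to order $\sqrt n$. This halves the logarithm, and the fluctuations of the overlap produce the constant $\gamma$.

## IV. Layers of the Walk: Key Ideas

### A. The large-population limit

*Proof of Proposition 1.* Fix $v$ and the current history $\mu$. Pair each $s$-tuple with the tuple obtained by reversing the $\mu$-entry of all its strategies.

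Suppose $v_\mu=0$. Paired tuples then have opposite mean actions, so the total action has mean $o(\sqrt N)$. Its variance is of order $N$, because agents whose strategies differ only at $\mu$ choose at random. By the central limit theorem, the winning action tends to a fair coin.

Suppose $v_\mu\ne0$. Let strategy $i$ be chosen from a tuple and strategy $j$ from its partner. Adding the two inequalities that express these choices gives $v_\mu(\beta^i_\mu-\beta^j_\mu)\ge0$. The two actions $\beta^i_\mu$ and $-\beta^j_\mu$ therefore sum to $0$ or to $2\operatorname{sgn}v_\mu$. The latter occurs when the strategies differ only at $\mu$. Hence the winning action is $-\operatorname{sgn}v_\mu$ with probability tending to one.

Both limits are uniform in $v$. If $\kappa$ entries of $v$ equal $\pm1$ and the rest vanish, symmetry among those entries shows that the mean action tends to $v_\mu\,\mathbb E\max_iU_i/\kappa$. This gives the crowd size $c_\kappa$.

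To pass to long times, put $\Phi=\sum_\nu(|v_\nu|-1)_+$. The limiting dynamics never increases $\Phi$. Until it meets a vertex with $|v_\nu|\ge2$, it uses the two exits of each vertex equally often, up to a difference of two. It therefore reaches such a vertex, if there is one, within a time bounded in terms of $m$.

For large $N$, the expected change of $\Phi$ over this time is thus at most $-\mathbf 1\{\Phi>0\}+o(1)$. The long-run fraction of time with $\Phi>0$ is consequently $o(1)$. Every limit point of the time-averaged laws is then stationary for the limiting dynamics, on the finite set of reachable states with $\Phi=0$.

Finally, the initial state is accessible from every such state. Choose an integer $M$ exceeding all the edge traversal counts, and complete every count to $M$. At each vertex use the lagging exit first, followed by complete pairs of exits. Order the final pairs so that the last exits form a tree directed towards the initial history. By the last-exit construction of Eulerian trails [17], this uses all the remaining traversals and ends at the initial history. The stationary law is therefore unique for each initial history. ∎

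### B. Layers

*Layer $k$* consists of the $n$ steps at which an edge is traversed for the $k$th time. These are the $(2k-1)$th and $2k$th exits from each vertex. Different layers overlap in time. We use two quantities:

- $K_k(a)$ is the number of vertices left exactly once in the first $a$ steps of layer $k$.
- $R_k(a)$ is the number of steps that remain in layer $k$ when layer $k+1$ makes its $a$th step. It is nonincreasing in $a$.

The first $a$ steps of layer $k$ include $[a+K_k(a)]/2$ even steps. At any time, $\kappa$ is the sum of the current values of the $K_k$.

A *pairing* is a permutation $\pi$ of the edges that maps the two edges entering each vertex to the two edges leaving it. A uniformly random pairing is a random nonsingular feedback shift register. The next lemma is a layered form of Hierholzer's construction of Eulerian circuits [18].

**Lemma 1.** *Deleting the first $k-1$ layers leaves a walk with the original law. Moreover, the walk can be constructed using independent uniform pairings $\pi,\pi'$ so that the following hold.*

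*(i) Layer $k$ runs through the cycles of $\pi$ one after another, each in cyclic order. Layer $k+1$ does the same for $\pi'$.*

*(ii) Each of these layers begins with the cycle of a uniformly random edge, which is independent of both pairings.*

*(iii) $R_k(a)$ is the total length of the cycles of $\pi$ that avoid the tails of the first $a$ edges of layer $k+1$.*

*Proof.* Take a copy $Y$ of the walk and an independent uniform pairing $\pi$. Before each step of $Y$, from a vertex $y$ say, make the following insertion. While some edge leaving $y$ has not yet been inserted, choose such an edge uniformly and follow $\pi$ until the first return to $y$. This inserts, in cyclic order, exactly the unused cycles through $y$.

In the combined walk, the first exit from a vertex is a fair coin. Indeed, it is either chosen uniformly or determined by a pairing not yet inspected. The second exit is the other edge, and all later exits belong to $Y$.

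The combined walk therefore has the required law. Its first layer consists of the inserted steps, and deleting them leaves $Y$. The vertices that $Y$ has left at any time are those it has left in its own first layer, which gives (iii). Now construct $Y$ in the same way from $\pi'$, and iterate. ∎

**Lemma 2.** *At time $t$, every edge traversal count is within $m+1$ of $t/n$. In addition,*
$$K_k(a)+2\ge\frac{\min(a,n-a)}{m+1}.\tag{5}$$

*Proof.* For a function $u$ on edges, let $Qu(e)$ be its average over the two edges entering the tail of $e$. The operator $Q$ is a contraction in $\ell^1$ and in $\ell^\infty$, and $Q^{m+1}u$ is the mean of $u$.

If $u$ is the traversal count, then $\|u-Qu\|_\infty\le1$, which gives the first claim.

Now let $u$ be the indicator of the first $a$ edges of layer $k$. Its in-degrees and out-degrees agree except at two vertices, where they may differ by one. Hence $\|u-Qu\|_1\le K_k(a)+2$, and so $2a(n-a)/n\le(m+1)[K_k(a)+2]$. ∎

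## V. Random Pairings

Put $L=\lceil n^{0.6}\rceil$ and $h=m^{3/4}$. We write $f=\tilde O(g)$ for $|f|\le n^{o(1)}g$, so that $2^h=\tilde O(1)$. An event is *overwhelmingly likely* if it fails with probability $O(n^{-M})$ for every fixed $M$.

A *trail* is a path with no repeated edge, and a *segment* is a trail of the form $e,\pi e,\pi^2e,\dots$. We regard a path as a word, and call a block of consecutive letters a *window*. The *conjugate* $e^*$ is $e$ with its first letter reversed. It is the other edge with the same head.

Following $\pi$ from $e$ adds one letter. This letter is a fair coin unless the head of $e$ has been inspected before, in which case we call it *forced*. As long as no edge has been repeated, it can be forced only if $e^*$ occurred earlier.

### A. Forced letters are rare

**Lemma 3.** *It is overwhelmingly likely that $\pi$ is* sparse, *meaning that the following hold for all segments $I,J$.*

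*(i) If $|I|\le m+1$ and $|J|\le L$, at most $h$ edges $e\in I$ have $e^*\in J$.*

*(ii) If $|I|,|J|\le\sqrt n$, the number of such edges is $\tilde O(1)$.*

*Proof.* We first show that any two trails $I,I'$ with at most $m+1$ edges each contain only $O(m^{2/3})$ conjugate pairs.

Let their words be $x$ and $y$. A conjugate pair at positions $(i,j)$ means that $x_i\ne y_j$ and $x_{i+r}=y_{j+r}$ for $1\le r\le m$. Each $i$ occurs in at most one pair. Divide the square of positions into $O(m^{2/3})$ boxes of side $w=\lceil m^{2/3}\rceil$. It suffices to count the pairs that share their box with another pair.

Suppose $(i,j)$ and $(i',j')$ share a box. The mismatch in the first letter rules out $i'-i=j'-j$. Comparing the two sets of equalities then shows that $x$ has a period at most $2w$ on a stretch whose ends lie within $2w$ of $i$ and $i+m$.

Suppose two such indices $i$ were at a distance between $7w$ and $m/2$. Their stretches would overlap in more than $4w$ letters. A word with periods $p,p'$ and length at least $p+p'$ has period $\gcd(p,p')$ [19], so the union of the stretches would have a period at most $2w$. Its length would be at least $m+1+2w$, so $I$ would repeat an edge. Hence there are only $O(w)$ such indices, as claimed.

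For (i), fix a starting edge and expose $e_1,e_2,\dots$, up to $L$ edges or until the cycle closes. Let $\tau$ be the first time at which more than $h$ of the last $m+1$ letters are forced. For $t\ge m+2$ and any edge $f$, the probability that $t<\tau$ and $e_t=f$, given the past up to $e_{t-m-1}$, is at most $2^h/n$.

Fix any trail $I$ with at most $m+1$ edges. The probability of meeting conjugates of its edges at $r$ such times, spaced at least $m+1$ apart, is at most
$$\left[L(m+1)2^h/n\right]^r\le n^{-r/3}.$$
There are fewer than $n^3$ choices of the starting edge and $I$. Outside an event of probability $n^{3-r/3}$, all meetings before $\tau$ therefore lie in $r+1$ blocks of $m+1$ consecutive edges. By the first part of the proof, they number $O(rm^{2/3})$, which is less than $h$ for fixed $r$ and large $m$.

Taking $I$ to be the $m+1$ edges preceding $\tau$ shows that $\tau$ is never reached. Since $r$ is arbitrary, (i) follows.

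For (ii), the union $I\cup J$ consists of at most two disjoint segments, each with at most $2\sqrt n$ edges. Fix their starting edges and lengths, and expose them in turn. Stop if more than $2h$ of $m+1$ consecutive letters are forced, which cannot happen when (i) holds. Call a step *matching* if the conjugate of its edge occurred earlier, and ignore the first $m+1$ steps of each segment.

Given the past $m+1$ steps earlier, there are at most $5\sqrt n$ candidates for a matching edge. These are the conjugates of the known edges, and one word for each lag $d\le m$, since $e_t^*=e_{t-d}$ determines $e_t$ recursively. Each candidate has conditional probability at most $4^h/n$.

In each residue class of steps modulo $m+1$, the probability of $y$ or more matching steps is thus at most $(20\cdot4^h)^y/y!$. Take $y=\lceil4^hm^2\rceil$ and sum over the $O(n^3)$ choices of segments. ∎

An *exploration* generates a bounded number $q$ of words in turn. Each starts from an independent uniform edge and follows $\pi$, or an independent pairing $\pi'$, for at most $L$ steps. We stop if an edge is repeated under the same pairing, or if more than $qh$ of $m+1$ consecutive letters would be forced. The latter cannot happen for sparse pairings. All letters after the stop are taken to be fair coins.

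The bound on forced letters gives the following comparison.

**(C)** *An event determined by a bounded number of windows of length $O(m)$ has probability at most $\tilde O(1)$ times its probability for independent fair letters. The same holds for future letters, conditionally on the past.*

For fair letters, two windows of length $j$ at different positions agree with probability $2^{-j}$. This remains true if they overlap or if one letter is reversed.

Since $\pi$ is a bijection, the first repetition of an edge must involve a starting edge. By (C), an exploration is therefore stopped with probability $\tilde O(n^{-0.4})$. Likewise, for a uniform edge $e$,
$$\Pr(\text{the cycle of }e\text{ has length }\ell)=\tilde O(1/n),\qquad \ell\le L.\tag{6}$$

**Lemma 4.** *Let $x_1,x_2,\dots$ be the edges of the last word of an exploration. Let the earlier words contain $\lambda n$ edges, counted with multiplicity, and let $T$ be the set of their conjugates. The earlier words may be read cyclically if they have at least $n^{0.4}$ letters each and only the last word follows $\pi'$.*

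*For $t\ge m+2$, let $p_t$ be the probability that $x_t\in T$, given the past up to $x_{t-m-1}$. Then*
$$\mathbb E|p_t-\lambda|=\tilde O(\lambda n^{-0.4}).\tag{7}$$
*Moreover, for all $t$ and $1\le d\le m+1$,*
$$\Pr(x_t\in T)=\tilde O(\lambda),\qquad \Pr(x_t\in T,\ x_{t+d}\in T)=\tilde O(\lambda^2).\tag{8}$$

*Proof.* The first bound in Eq. (8) follows from (C). For the second, take the conjugates $f,f'$ of two given windows. For fair letters, the event $x_t=f$, $x_{t+d}=f'$ has probability $2^{-(m+1+d)}$ times the probability that $f$ and $f'$ overlap correctly in $m+1-d$ letters.

When the overlapping parts come from different positions, this last probability is $2^{-(m+1-d)}$. When they come from the same positions it is zero, because the first letter of $f'$ is reversed. Each pair thus contributes at most $n^{-2}$, and (C) applies.

For Eq. (7), note that $|T|=\lambda n$ except with probability $\tilde O(n^{-0.4})$. Reaching $f$ from $x_{t-m-1}$ requires inspecting vertices $b_0,\dots,b_m$. Here $b_i$ consists of the last $m-i$ letters of $x_{t-m-1}$ followed by the first $i$ letters of $f$.

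If these vertices are distinct and not yet inspected, the conditional probability of $x_t=f$ is exactly $1/n$. In every case it is $\tilde O(1/n)$. It therefore suffices to show that this condition fails with probability $\tilde O(n^{-0.4})$. By (C), we may use fair letters.

Two of the $b_i$ agree with probability $2^{-m}$. The same holds for $b_i$ and each of the $O(L)$ earlier windows that share no position with it.

For each of the $O(m)$ other earlier windows, compare the longer of the two pieces of $b_i$ with the corresponding part of that window. At different positions, they agree with probability at most $2^{-m/2}$. For the first piece the positions cannot coincide, since the window was inspected earlier. For the second piece, coinciding positions force a disagreement at the reversed letter. Summing these bounds proves the claim. ∎

### B. The number of odd histories within a layer

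Put $\varphi(a)=a(n-a)/n$.

**Lemma 5.** *With probability $1-\tilde O(n^{-0.01})$,*
$$K_k(a)=\varphi(a)\left[1+O(n^{-0.04})\right]\quad\text{for all } n^{0.1}\le a\le n-n^{0.1}.\tag{9}$$

*Proof.* Let $H$ be the set of the first $a$ edges of the layer. Both $H$ and its complement consist of complete cycles and at most one further segment. The number
$$K'=\#\{e\in H:e^*\notin H\}$$
differs from $K_k(a)$ by at most 2. It is unchanged when $H$ is replaced by its complement, so we may assume that $a=|H|\le n/2$.

First suppose $a\le n^{0.95}$. By Eq. (6), the expected number of cycles shorter than $\sqrt n$ is $\tilde O(1)$. Their number is therefore at most $n^{0.01}$ with the stated probability. Then $H$ is covered by $O(a/\sqrt n+n^{0.01})$ segments of at most $\sqrt n$ edges. Lemma 3(ii) gives
$$a-K'=\tilde O(a^2/n+n^{0.02}),$$
which implies Eq. (9) in this range.

For larger $a$, define
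$$X(e,f)=\#\{0\le i,j<L:(\pi^ie)^*=\pi^jf\}.$$
For independent uniform $e,f$, its mean is exactly $L^2/n$. Explore $L$ edges from $e$ and then $L$ edges from $f$, and use Lemma 4 with $\lambda=L/n$. Unless the exploration is stopped, $X=\sum_t\mathbf 1\{x_t\in T\}$.

The sum of $\mathbf 1\{x_t\in T\}-p_t$ over $t\ge m+2$ splits into $m+1$ martingales, each of variance $\tilde O(L\lambda)=\tilde O(n^{0.2})$. Together with Eq. (7) and the stopping probability, this gives $\mathbb E(L^2/n-X)_+=\tilde O(n^{0.1})$. Since $L^2/n$ is the mean, we also have $\mathbb E|X-L^2/n|=\tilde O(n^{0.1})$.

Averaging the indicator of $H$ over $L$ successive shifts by $\pi$ changes it by at most $2L$ in $\ell^1$. Hence
$$K'=L^{-2}\sum_{e\in H,\,f\notin H}X(e,f)+O(L).$$
Simultaneously for all $a$, it follows that
$$|K'-\varphi(a)|\le L^{-2}\sum_{e,f}\left|X(e,f)-L^2/n\right|+O(L).$$
The right side has expectation $\tilde O(n^{0.9})$, so it is at most $n^{0.91}$ with the stated probability. This proves Eq. (9) for $a\ge n^{0.95}$. ∎

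### C. The overlap of consecutive layers

Write $R=R_k$, and let $R'(a)$ be the part of $R(a)$ contributed by cycles of length at most $L$. Put $a_0=\lceil n^{0.45}\rceil$.

**Lemma 6.** *(i) With probability $1-\tilde O(n^{-0.1})$, we have $R(a)=R'(a)$ for all $a\ge a_0$. Also, $\mathbb ER'(a)\le n/a+O(n^{0.44})$ for $a\le L$.*

*(ii) If $a/\sqrt n\to r\in(0,\infty)$, then $R(a)/\sqrt n$ converges in law to $\xi/r$, where $\xi$ is a standard exponential variable.*

*(iii) For every fixed $j$ and $a_0\le a\le\sqrt n/10$,*
$$\Pr\left[R(a)<(a\sqrt n)^{1/2}\right]\le C_j\left[\ln(\sqrt n/a)\right]^{-j}.$$

*Proof.* Say that a cycle *survives* if it is counted in $R(a)$. Fix $j$, and take $a\le L$ and $\ell_1,\dots,\ell_j\in[n^{0.4},L]$. We first show that the expected number of ordered $j$-tuples of distinct surviving cycles with these lengths is
$$\frac{1}{\ell_1\cdots\ell_j}\left[e^{-a(\ell_1+\dots+\ell_j)/n}+O(n^{-1/6})\right].\tag{10}$$

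Multiplied by $\ell_1\cdots\ell_j/n^j$, this expectation is the probability that $j$ uniform edges lie on such cycles. Explore a word of $\ell_i$ letters from the $i$th edge. Then explore the first $a$ edges of layer $k+1$, which follow $\pi'$ unless the exploration is stopped. Reading the $i$th word cyclically prescribes $m+1$ closing steps that return to its first edge.

Call the outcome *regular* if the exploration is not stopped and each vertex inspected in the closing steps differs from every other cyclic window of length $m$. By (C), it is irregular with probability $\tilde O(n^{-0.4})$.

For a regular outcome, the closing steps are fair coins and all succeed with probability exactly $n^{-j}$. In any outcome, if they close distinct cycles of a sparse pairing with the prescribed lengths, at most $j^2h$ of them are forced. Irregular outcomes therefore contribute only $\tilde O(n^{-j-0.4})$.

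The cycles survive exactly when the last word starts outside them and $x_1,\dots,x_{a-1}\notin T$. This is because the first entry into one of their vertices must use the conjugate of one of their edges. The last word starts outside them except with probability $O(n^{-0.4})$.

Let $q_t=\Pr(x_1,\dots,x_t\notin T)$ and $\lambda=\sum_i\ell_i/n=O(n^{-0.4})$. For $t\ge m+2$, Lemma 4 gives
$$q_{t-1}-q_t=\lambda q_{t-m-1}+\tilde O(\lambda n^{-0.4}+\lambda^2)=\lambda q_{t-1}+\tilde O(n^{-0.8}).$$
Also $q_t=1-\tilde O(\lambda)$ for $t\le m+1$. Thus $q_{a-1}=e^{-a\lambda}+\tilde O(n^{-0.2})$, which proves Eq. (10).

The mean bound in (i) follows by summing Eq. (10) with $j=1$, and using Eq. (6) for lengths below $n^{0.4}$.

For the first claim in (i), the first $a_0$ edges of layer $k+1$ can be coupled to a word of fair letters, with failure probability $\tilde O(a_0^2/n)=\tilde O(n^{-0.1})$. The vertices of this word at times $m$ apart are independent and uniform. A cycle longer than $L$ contains a fraction at least $n^{-0.4}$ of all vertices, so the word avoids it with probability at most $\exp(-n^{0.04})$. There are at most $n^{0.4}$ such cycles.

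For (ii), Eq. (10) gives the factorial moments of the surviving lengths divided by $\sqrt n$. On compact subsets of $(0,\infty)$, these lengths converge to a Poisson process of intensity $e^{-rx}dx/x$. The first-moment estimate just used shows that lengths outside $[\eta\sqrt n,\sqrt n/\eta]$ are negligible as $\eta\to0$. The sum of the Poisson points has Laplace transform
$$\exp\left[-\int_0^\infty(1-e^{-yx})e^{-rx}\frac{dx}{x}\right]=\frac{r}{r+y},$$
which is that of $\xi/r$.

For (iii), let $W$ count the surviving cycles with lengths between $(a\sqrt n)^{1/2}$ and $\sqrt n$. Put $\theta=\sum_\ell e^{-a\ell/n}/\ell$, summed over this range. Then $\theta$ is of order $\ln(\sqrt n/a)$.

By Eq. (10), the $i$th factorial moment of $W$ is $\theta^i+O(n^{-1/7})$ for each fixed $i$. Hence $\mathbb E(W-\theta)^{2j}$ is within $o(1)$ of its Poisson value, which is $O(\theta^j)$. Markov's inequality gives $\Pr(W=0)=O(\theta^{-j})$. ∎

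## VI. Variance and Distribution of the Attendance

*Proof of Theorem 1.* An even step raises $\kappa$ by one, and an odd step lowers it by one. Upward and downward crossings of each level alternate. In a long-time average we may therefore replace the sum of $c_\kappa^2$ over odd steps by the sum over even steps, with $\kappa$ counted after the step.

Fix a layer $k\ge2$, and let $\kappa_a$ be the value of $\kappa$ after its $a$th step. Define
$$F=\sum_{\text{even steps of layer }k}\frac1{\kappa_a}.$$
We will show that, uniformly in $k$,
$$\mathbb EF=\tfrac12(\ln n+\gamma)+o(1).\tag{11}$$

Put $a_1=\lceil n^{0.55}\rceil$. Call layer $j$ *good* if Eq. (9) holds for it, if $R_j(a)=R_j'(a)$ for $a\ge a_0$, and if
$$R_j(1)<n-L,\qquad n^{0.47}\le R_j(a_0)\le L,\qquad R_j(a_1)\le\sqrt n.\tag{12}$$
By Eq. (6), Lemmas 5 and 6, and Markov's inequality, a layer is good with probability $1-O(m^{-4})$.

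Let $G$ be the event that layers $k-1,\dots,k+2m+3$ are all good. It fails with probability $O(m^{-3})$. Equation (5) gives $F=O(m^2)$ for every realization, so the complement of $G$ contributes $o(1)$ to $\mathbb EF$. From now on we work on $G$.

At step $a$ of layer $k$, write $R=R_{k-1}(a)$, and let $B$ be the number of steps already made in layer $k+1$. Then
$$K_k(a)+K_{k-1}(n-R)\le\kappa_a\le K_k(a)+R+B.\tag{13}$$
For the upper bound, a vertex left once in a lower layer has an exit not yet used in layer $k-1$. A vertex left once in a higher layer has an exit already used in layer $k+1$. We now divide the layer into four ranges.

*Range $a<a_0$.* Here $n^{0.47}\le R<n-L$. Equations (9) and (13) give $\kappa_a\ge n^{0.47}/2$, so this range contributes $o(1)$.

*Range $a_0\le a\le a_1$.* Here $B=0$ and $R\le L$, so
$$\kappa_a=(a+R)\left[1+O(n^{-0.04})\right].$$
By Eq. (9), only $O(n^{-0.04}a)$ of the first $a$ steps are odd. Summing over dyadic blocks shows that including them changes the sum by $O(n^{-0.04}\ln n)$. The contribution is therefore
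$$\sum_{a=a_0}^{a_1}\frac1{a+R_{k-1}(a)}+o(1).\tag{14}$$

*Range $a_1<a\le n-L$.* Here $R\le\sqrt n$. By Eq. (12), $B=0$ for $a\le L$, and $B<a_1$ throughout. Thus
$$\kappa_a=\varphi(a)\left[1+O(n^{-0.04})\right].\tag{15}$$
The number of even steps up to $a$ is $a-a^2/(2n)+O(n^{-0.04}\varphi(a))$. Summation by parts gives the contribution
$$\sum_a\frac{1-a/n}{\varphi(a)}+O(n^{-0.04}\ln n)=\ln\frac{n}{a_1}+o(1).\tag{16}$$

*Range $a>n-L$.* If $n-a\ge a_0$, then $\kappa_a\ge K_k(a)\ge(n-a)/2$.

Otherwise, take the highest layer $j\ge k$ with fewer than $a_0$ steps remaining. Lemma 2 gives $j\le k+2m+2$. By Eq. (12), layer $j+1$ has made at least $a_0$ steps, and by the choice of $j$ it has at least $a_0$ remaining. Hence $\kappa_a\ge a_0/2$.

For $a_0\le r\le L$, the last $r$ steps include $[r-K_k(n-r)]/2=O(n^{-0.04}r)$ even steps. Summing over dyadic blocks shows that this range contributes $o(1)$.

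It remains to average Eq. (14). Fix a small $\varepsilon$ and a large $b$. For $a\le\varepsilon\sqrt n$, Lemma 6(iii) bounds the expected sum by
$$\sum_{a\le\varepsilon\sqrt n}\left[\frac1{(a\sqrt n)^{1/2}}+\frac{C_2}{a\ln^2(\sqrt n/a)}\right]=O\!\left(\sqrt\varepsilon+\frac1{\ln(1/\varepsilon)}\right).$$

For $a\ge b\sqrt n$, replacing the summand by $1/a$ costs at most
$$\sum_{a\ge b\sqrt n}\frac{\mathbb ER'_{k-1}(a)}{a^2}=O(b^{-2})+o(1),$$
where the sum stops at $a_1$. This part therefore gives $\ln[a_1/(b\sqrt n)]$, up to that error.

Between these limits, Lemma 6(ii) shows that the expected sum converges to $\int_\varepsilon^b\mathbb E[r/(r^2+\xi)]\,dr$. Since $\mathbb E\ln\xi=-\gamma$, as $b\to\infty$ we have
$$\int_0^b\mathbb E\frac{r}{r^2+\xi}\,dr=\frac12\,\mathbb E\ln\frac{b^2+\xi}{\xi}=\ln b+\frac\gamma2+o(1).$$
Letting $\varepsilon\to0$ and $b\to\infty$, the expectation of Eq. (14) is $\ln(a_1/\sqrt n)+\gamma/2+o(1)$. Adding Eq. (16) proves Eq. (11).

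On $G$ we have found $\kappa_a\ge a_0/2$ throughout the layer, and off $G$ we have $c_\kappa^2=O(1/\kappa)$. Equation (1) then shows that the expected sum of $c_{\kappa_a}^2$ over the even steps is $(g_s^2/4)\,\mathbb EF+o(1)$.

By Lemma 2, the first $t$ steps consist of $t/n+O(m)$ complete layers and $O(m)$ incomplete ones. Dividing the sum per layer by $n$ gives Eq. (2). ∎

*Proof of Theorem 2.* On $G$, Eq. (15) applies to all but $o(n)$ steps of the layer. An odd step at position $a=un$, with $u$ bounded away from $0$ and $1$, therefore has
$$|Z|=[4u(1-u)]^{-1/2}+o(1).$$
By Eq. (9), the first $un$ steps include $nu^2/2+o(n)$ odd ones. Half of all steps are even and have $Z=0$. For $z\ge1$ we obtain
$$\Pr(|Z|>z)\to\int_0^1u\,\mathbf 1\{4u(1-u)<z^{-2}\}\,du=\frac12\left(1-\sqrt{1-z^{-2}}\right).$$
Reversing all letters preserves the law of the walk and changes the sign of $Z$, so the law is symmetric. Differentiating gives Eq. (3). ∎

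## VII. Summary

For the MG with real histories and a large balanced population, we have obtained the variance to two terms at large memory, and the limiting attendance distribution, for any number of strategies per agent. The number of odd histories follows a parabola within each layer, which produces the inverse-cubic tail of $P(A)$. Consecutive layers overlap by an amount of order $2^{m/2}$, which cuts off this tail and fixes both terms of the variance. The proof also shows that, with probability tending to one, the strategies are never all tied during a given layer after the first.

In terms of $\alpha=2^m/N$, Eq. (2) for $s=2$ reads
$$\frac{\sigma^2}{N}\simeq\frac{\ln(2\alpha N)+\gamma}{16\pi\alpha}.$$
This is not a function of $\alpha$ alone, in qualitative agreement with the simulations of Ref. [13].

Our results take $N\to\infty$ before $m\to\infty$, and do not cover the limit at fixed $\alpha$. They also require a balanced population. Independently drawn strategies have imbalances of order $\sqrt N$, which bias the outcomes of the even steps. Whether the constants in Eq. (2) survive this bias remains open.
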